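\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{\Large\bfseries A short proof of the improved Sidorenko bound\\ for hypergraph Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $r\ge3$, we give a short proof that an $r$-uniform hypergraph $F$ with $m\ge1$ edges has Tur\'an density $\pi(F)\le1-\frac1{12r}m^{-(r-1)/r}$. This implies a recent theorem of Chen, Hou, and Liu, in which the constant is smaller than $1/(4r^2)$. The proof is self-contained. It minimizes one potential over all partial embeddings into a random sample of the host, and estimates how fast the minimum falls as the sample grows.
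\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $F$ is a family of $r$-element subsets, called edges, of a finite vertex set $V(F)$. We denote its number of edges by $|F|$ and its number of vertices by $v(F)$. An $r$-graph is \emph{$F$-free} if no subgraph of it is isomorphic to $F$, and the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. The \emph{Tur\'an density} $\pi(F)\coloneqq\lim_{n\to\infty}\ex(n,F)/\binom nr$ exists by an averaging argument of Katona, Nemetz, and Simonovits~\cite{KNS64}.

This note concerns how close $\pi(F)$ can be to $1$ when $F$ has $m$ edges. For graphs, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ErdosStone,ErdosSimonovits} expresses $\pi(F)$ through the chromatic number, and shows that the smallest possible gap $1-\pi(F)$ has order $m^{-1/2}$. No comparable formula is known for $r\ge3$; see the survey of Keevash~\cite{Keevash11}.

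For general $r$, Sidorenko~\cite{Sidorenko89} showed that the gap is at least $1/(m-1)$ when $m\ge2$, and Keevash~\cite{Keevash05} added a term of lower order for fixed $r\ge3$ and large $m$. The correct order was found by Chen, Hou, and Liu~\cite[Theorem~1.1]{ChenHouLiu26}, who proved for all $r\ge3$ and $m\ge1$ that
\begin{equation}\label{eq:CHL}
\pi(F)\le1-\frac{c_r}{m^{(r-1)/r}},
\qquad\text{where}\quad
c_r\coloneqq\frac1{4r^2}\left(\frac4r\right)^{1/r}\left(1-\frac1r\right)^{2-2/r}.
\end{equation}
We give a simpler proof, which also gains a factor of order $r$ in the constant.

\begin{theorem}\label{thm:main}
If $r\ge3$ and $F$ is an $r$-graph with $m\ge1$ edges, then
\[
\pi(F)\le1-\frac1{12r\,m^{(r-1)/r}}.
\]
\end{theorem}

\emph{Remark.} Theorem~\ref{thm:main} implies \eqref{eq:CHL} for every $r\ge3$ and $m\ge1$. Indeed, $(1-1/r)^{r-1}\le1/2$ gives $(4r^2c_r)^r\le1/r<1$, and hence $c_r<1/(4r^2)\le1/(12r)$.

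The exponent cannot be improved. For the complete $r$-graph $K_s^{(r)}$, which has $\binom sr$ edges, results of de Caen~\cite{deCaen83} and Sidorenko~\cite{Sidorenko81} give, respectively, the two inequalities
\[
\binom{s-1}{r-1}^{-1}\le1-\pi(K_s^{(r)})\le\left(\frac{r-1}{s-1}\right)^{r-1}.
\]
Keevash~\cite[Remark~(1)]{Keevash05} suggested that no $r$-graph with the same number of edges has a larger Tur\'an density than $K_s^{(r)}$. Inequality~\eqref{eq:all-s} below shows that every $r$-graph with at most $\binom sr$ edges satisfies de Caen's lower bound on the gap up to a factor of $4r+1$.

Our proof builds on that of Chen, Hou, and Liu. From~\cite{ChenHouLiu26} we take the vertex loads $\ell_v$, their sum $\Phi$, and the plan of lowering $\Phi$ by assigning a vertex of large load, with a Local Lemma argument covering the case in which all loads are small. They carry out this plan by growing a clique in the host. To keep the clique extendable, they introduce a second potential, balance it against $\Phi$ through three auxiliary parameters, and condition each step on the clique being preserved. The new step here is to minimize $\Phi$ over all partial embeddings into an \emph{arbitrary} vertex set $X$. Adding a vertex to $X$ never raises this minimum, so we can take $X$ to be a plain random sample. The second potential, the three parameters, and the conditioning then disappear. What replaces them is the expected number of non-edges in the sample, as in the deletion argument of Spencer~\cite{Spencer72}.

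The Local Lemma of Erd\H{o}s and Lov\'asz~\cite{ErdosLovasz75} was applied to Tur\'an densities earlier by Lu and Sz\'ekely~\cite{LuSzekely07}. We prove the case that we need directly, by the counting induction of Rosenfeld~\cite{Rosenfeld20} and Wanless and Wood~\cite{WanlessWood22}, which takes care of injectivity at the same time.

\section{Proof of the main theorem}\label{sec:proof}

We work in an $F$-free host. Claim~\ref{clm:load} shows that every partial embedding of $F$ leaves some vertex with a large load. Claim~\ref{clm:drop} turns this into an expected decrease of the minimum potential when a random vertex is added to the sample. Since the potential is nonnegative, these decreases sum to at most its initial value, and this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be an $F$-free $r$-graph on $n\ge4r\,v(F)$ vertices, and put $q\coloneqq1-r!|H|/n^r$. Random vertices of $H$ are always chosen uniformly and independently. Thus $q$ is the probability that the set formed by $r$ random vertices is not an edge of $H$.

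Consider a map $\varphi\colon S\to V(H)$ with $S\subseteq V(F)$, and call the vertices of $U\coloneqq V(F)\setminus S$ \emph{unassigned}. We say that $\varphi$ is a \emph{partial embedding} if it is injective and $\varphi(e)\in H$ for every edge $e\subseteq S$ of $F$. Whether or not this holds, let $\psi$ be the \emph{random extension} of $\varphi$, which sends each vertex of $U$ to a random vertex of $H$. For $e\in F$ and $v\in U$, define
\[
p_e(\varphi)\coloneqq\Prb[\psi(e)\notin H],
\qquad
\ell_v(\varphi)\coloneqq\sum_{e\in F\colon v\in e}p_e(\varphi),
\qquad
\Phi(\varphi)\coloneqq\sum_{v\in U}\ell_v(\varphi)=\sum_{e\in F}|e\cap U|\,p_e(\varphi).
\]
We call $\ell_v(\varphi)$ the \emph{load} of $v$.

\begin{claim}\label{clm:load}
Every partial embedding $\varphi$ has an unassigned vertex $v$ with $\ell_v(\varphi)>1/(4r)$.
\end{claim}

\begin{proof}
Suppose that all loads are at most $1/(4r)$. For $W\subseteq U$, let $A_W$ be the event that the restriction of $\psi$ to $S\cup W$ is a partial embedding. Then $\Prb[A_\emptyset]=1$, while $\Prb[A_U]=0$ because $H$ is $F$-free. We reach a contradiction by proving, by induction on $|W|$, that
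\begin{equation}\label{eq:ratio}
\Prb[A_{W\cup\{v\}}]\ge(1-1/r)\,\Prb[A_W]
\qquad\text{for all $W\subseteq U$ and $v\in U\setminus W$.}
\end{equation}
If $A_W$ occurs but $A_{W\cup\{v\}}$ does not, then either $\psi(v)\in\psi(S\cup W)$, or $\psi(e)\notin H$ for some edge $e\ni v$. In the second case $A_{W\setminus e}$ also occurs, and this event is independent of $\psi(e)$. Adding the at most $r-1$ vertices of $W\cap e$ to $W\setminus e$ one at a time, we get from the induction hypothesis that
\[
\Prb[A_W]\ge(1-1/r)^{r-1}\,\Prb[A_{W\setminus e}]\ge\tfrac13\,\Prb[A_{W\setminus e}].
\]
(This is trivial in the base case $W=\emptyset$.) The union bound now proves \eqref{eq:ratio}:
\[
\Prb[A_W]-\Prb[A_{W\cup\{v\}}]
\le\frac{v(F)}n\,\Prb[A_W]+\sum_{e\ni v}p_e(\varphi)\,\Prb[A_{W\setminus e}]
\le\left(\frac1{4r}+3\ell_v(\varphi)\right)\Prb[A_W]
\le\frac{\Prb[A_W]}r.\qedhere
\]
\end{proof}

For $X\subseteq V(H)$, define
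\[
f(X)\coloneqq\min\{\Phi(\varphi)\colon\varphi\text{ is a partial embedding with image contained in }X\}.
\]
The empty map is allowed, so $f(\emptyset)=rmq$. The function $f$ is nonnegative and does not increase when $X$ is enlarged. Let $B(X)$ be the set of vertices $x$ such that $x\in X$, or $Y\cup\{x\}\notin H$ for some $(r-1)$-subset $Y$ of $X$.

\begin{claim}\label{clm:drop}
For every $X\subseteq V(H)$, a random vertex $x$ satisfies
\[
\E_x\bigl[f(X)-f(X\cup\{x\})\bigr]\ge\frac{1-r\,\Prb[x\in B(X)]}{4r}.
\]
\end{claim}

\begin{proof}
Let $\varphi$ attain the minimum $f(X)$, and use Claim~\ref{clm:load} to choose an unassigned vertex $v$ with $\ell\coloneqq\ell_v(\varphi)>1/(4r)$. Let $\varphi_x$ be the extension of $\varphi$ by $v\mapsto x$, and put $D(x)\coloneqq\Phi(\varphi)-\Phi(\varphi_x)$. Then
\[
\E_x[D(x)]=\ell
\qquad\text{and}\qquad
D(x)\le r\ell\quad\text{for every }x.
\]
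The equality holds because $\E_x[p_e(\varphi_x)]=p_e(\varphi)$ for every edge $e$, so on average $\Phi$ loses the load of $v$ and keeps all the other loads. The inequality holds because only the edges through $v$ change their contributions, and these edges contribute at most $r\ell$ to $\Phi(\varphi)$.

If $x\notin B(X)$, then $\varphi_x$ is a partial embedding into $X\cup\{x\}$, so $f(X)-f(X\cup\{x\})\ge D(x)$. If $x\in B(X)$, we still have $f(X)-f(X\cup\{x\})\ge0\ge D(x)-r\ell$. Averaging over $x$ gives
\[
\E_x\bigl[f(X)-f(X\cup\{x\})\bigr]\ge\ell\,\bigl(1-r\,\Prb[x\in B(X)]\bigr).
\]
When the last factor is nonnegative, the claim follows from $\ell>1/(4r)$. Otherwise it holds because the left-hand side is nonnegative.
\end{proof}

Now fix an integer $s\ge r$, take random vertices $x_1,\ldots,x_s$, and put $X_k\coloneqq\{x_1,\ldots,x_k\}$ for $0\le k\le s$. By the union bound, $\Prb[x_{k+1}\in B(X_k)]\le k/n+\binom k{r-1}q$ for $k<s$. We apply Claim~\ref{clm:drop} to $X_k$, take expectations, and sum over $k$ to obtain
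\[
rmq\ge f(\emptyset)-\E[f(X_s)]
\ge\frac1{4r}\sum_{k=0}^{s-1}\left(1-\frac{rk}n-r\binom k{r-1}q\right)
=\frac1{4r}\left(s-\frac rn\binom s2-r\binom srq\right).
\]
Choose $H$ with $\ex(n,F)$ edges and let $n\to\infty$. Then $q\to1-\pi(F)$, and rearranging yields
\begin{equation}\label{eq:all-s}
1-\pi(F)\ge\frac{s}{4r^2m+r\binom sr}
\qquad\text{for every integer }s\ge r.
\end{equation}

Finally, let $s\ge r$ be the largest integer with $\binom sr\le m$. Since $r\ge3$ and $(s+1)(s-1)\le s^2$, we have $m<\binom{s+1}r\le s^r/r!\le(\mathrm es/r)^r$, so $s>rm^{1/r}/\mathrm e$. Hence \eqref{eq:all-s} gives
\[
1-\pi(F)\ge\frac{s}{r(4r+1)m}
>\frac1{\mathrm e(4r+1)\,m^{(r-1)/r}}
>\frac1{12r\,m^{(r-1)/r}},
\]
where the last step uses $\mathrm e(4r+1)\le13\mathrm er/3<12r$.
\end{proof}

\section*{Declaration on the use of AI}
The argument and the text of this note were produced by an AI model. The Lean formalization reported in~\cite{ChenHouLiu26} concerns the original proof, not the one given here.

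\begin{thebibliography}{99}
\small

\bibitem{ChenHouLiu26}
S.~Chen, X.~Hou, and X.~Liu.
Improved Sidorenko bound for hypergraph Tur\'an densities.
arXiv:2610.18944, 2026.

\bibitem{deCaen83}
D.~de~Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combin.}, 16:5--10, 1983.

\bibitem{ErdosLovasz75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on $3$-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, volume~10 of \emph{Colloq. Math. Soc. J\'anos Bolyai}, pages 609--627. North-Holland, 1975.

\bibitem{ErdosSimonovits}
P.~Erd\H{o}s and M.~Simonovits.
A limit theorem in graph theory.
\emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ErdosStone}
P.~Erd\H{o}s and A.~H. Stone.
On the structure of linear graphs.
\emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{KNS64}
G.~Katona, T.~Nemetz, and M.~Simonovits.
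On a problem of Tur\'an in the theory of graphs.
\emph{Mat. Lapok}, 15:228--238, 1964.

\bibitem{Keevash05}
P.~Keevash.
The Tur\'an problem for hypergraphs of fixed size.
\emph{Electron. J. Combin.}, 12:N11, 2005.

\bibitem{Keevash11}
P.~Keevash.
Hypergraph Tur\'an problems.
In \emph{Surveys in Combinatorics 2011}, volume 392 of \emph{London Math. Soc. Lecture Note Ser.}, pages 83--140. Cambridge Univ. Press, 2011.

\bibitem{LuSzekely07}
L.~Lu and L.~Sz\'ekely.
Using Lov\'asz Local Lemma in the space of random injections.
\emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{Rosenfeld20}
M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
\emph{Electron. J. Combin.}, 27(3):P3.43, 2020. arXiv:2006.09094.

\bibitem{Sidorenko81}
A.~F. Sidorenko.
Systems of sets that have the $T$-property.
\emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, (5):19--22, 1981.

\bibitem{Sidorenko89}
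A.~F. Sidorenko.
Extremal combinatorial problems in spaces with continuous measure.
\emph{Issled. Operatsi\u{\i} i ASU}, 34:34--40, 1989.

\bibitem{Spencer72}
J.~Spencer.
Tur\'an's theorem for $k$-graphs.
\emph{Discrete Math.}, 2:183--186, 1972.

\bibitem{WanlessWood22}
I.~M. Wanless and D.~R. Wood.
A general framework for hypergraph coloring.
\emph{SIAM J. Discrete Math.}, 36:1663--1677, 2022. arXiv:2008.00775.

\end{thebibliography}

\end{document}
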